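\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\OO{{\mathcal{O}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A regular eigenvector and the shift isomorphism of Coxeter multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's shift isomorphism between the generalized logarithmic modules of a Coxeter arrangement with multiplicities $m$ and $2k+m$, where $m$ takes values in $\{+1,0,-1\}$ and $k$ is any integer. The proof includes the construction of the vector field which induces the isomorphism, and assumes only classical facts on finite reflection groups. It rests on the equality of the primitive derivation and the Euler derivation at a regular eigenvector of a Coxeter element.
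\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

Let $W$ be a finite irreducible reflection group on an $\ell$-dimensional Euclidean space $V$, with Coxeter number $h$, and let $\A$ be the set of its reflecting hyperplanes. Write $S$ for the ring of polynomial functions on $V_\C:=V\otimes_\R\C$. For $H\in\A$ choose $\alpha_H\in V^*$ of length one with kernel $H$, and put $Q:=\prod_{H\in\A}\alpha_H$. The inner product gives an isomorphism $I^*$ from rational $1$-forms to rational vector fields; in orthonormal coordinates, $I^*(dx_i)=\partial_{x_i}$. A vector field or a $1$-form has \textit{degree} $d$ if its coefficients are homogeneous of degree $d$. Gradings are shifted by the rule $M(a)_b=M_{a+b}$.

To a multiplicity $m:\A\to\Z_{\ge0}$, Ziegler \cite{Z} attached two $S$-modules. The first is
$$
D(\A,m):=\{\theta\in\Der_\C(S)\mid \theta(\alpha_H)\in S\cdot\alpha_H^{m(H)}\ \mbox{for all }H\in\A\}.
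$$
The second, $\Omega^1(\A,m)$, consists of the rational $1$-forms $\omega$ such that $(\prod_H\alpha_H^{m(H)})\,\omega$ is polynomial and $d\alpha_H\wedge\omega$ has no pole along $H$ for each $H\in\A$. Abe combined the two as follows.

\begin{define}[\cite{A}]\label{DO}
For $m:\A\to\Z$, put $m^{\pm}:=\max(\pm m,0)$ and $Q_-:=\prod_H\alpha_H^{m^-(H)}$. The \textit{generalized logarithmic modules} are
\begin{align*}
D\Omega(\A,m)&:=Q_-^{-1}D(\A,m^+)\cap I^*(\Omega^1(\A,m^-)),\\
\Omega D(\A,m)&:=(I^*)^{-1}(D\Omega(\A,-m)).
\end{align*}
\end{define}

In particular $D\Omega(\A,m)=D(\A,m)$ when $m\ge0$. Our purpose is to give a simple proof of the main theorem of \cite{A}.

\begin{theorem}[{\cite[Theorem 0.7]{A}}]\label{main}
For every $m:\A\to\{+1,0,-1\}$ and every integer $k>0$, there are isomorphisms of graded $S$-modules
\begin{align*}
D\Omega(\A,m)(-kh)&\simeq D(\A,2k+m),\\
\Omega D(\A,m)(-kh)&\simeq D(\A,2k-m).
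\end{align*}
\end{theorem}

We prove it in its stronger form \cite[Theorem 2.1]{A}, in which $k$ is any integer and the isomorphism is the explicit map $\theta\mapsto\nabla_\theta\nabla_D^{-k}\theta_E$. Here $D$ is K.~Saito's primitive derivation, $\nabla$ is the standard flat connection and $\theta_E$ is the Euler derivation.

Let us recall how the theorem has been proved so far. The difficulty is to show that $\nabla_D^{-k}\theta_E$ exists, has the right order along each hyperplane, and has independent partial derivatives. The proof in \cite{A} takes these facts from \cite{T1}, \cite{Y} and \cite{AY}, where the existence comes from Saito's Hodge filtration \cite{Sa}. It then treats in turn the cases $m\equiv-1$, $m\le0$ and general $m$. The later treatments in \cite{AT} and \cite{W} rely on Terao's matrices $B^{(k)}$, whose invertibility is proved in \cite{T1} by a recursion starting from the results of \cite{ST}. The simplification in \cite{ARSY}, which also covers well-generated complex reflection groups, relies on flat invariants and on the formula for the connection found in \cite{HMRS}. The characterization of such vector fields in \cite{AMRW} requires the freeness of $D(\A,2k)$ as an input.

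We use none of these results. At a suitably scaled regular eigenvector $v$ of a Coxeter element we have $D(v)=\theta_E(v)$. Euler's identity then shows that the Jacobian matrix $J(\zeta)$ of a vector field $\zeta$ of degree $d$ satisfies
$$
\det J(\nabla_D\zeta)(v)=(d-d_1)\cdots(d-d_\ell)\,\det J(\zeta)(v),
$$
where $d_1,\ldots,d_\ell$ are the degrees of $W$. No factor $d-d_j$ vanishes when $d\equiv1 \pmod h$. This gives the independence of the partial derivatives, and after one matrix inversion the same evaluation at $v$ gives the existence of $\nabla_D^{-k}\theta_E$. A computation with one block matrix then handles all $m$ together.

Several ingredients are borrowed. The closest earlier work is Terao's article \cite{T1}. He proved that $\det J(\nabla_D^k\theta_E)$ is a non-zero constant multiple of $Q^{-2k}$ for $k\ge0$, and the idea of inverting this matrix to obtain polynomial vector fields is his. The map $\theta\mapsto\nabla_\theta\nabla_D^{-k}\theta_E$ is due to Yoshinaga \cite{Y}, and the two constructions are compared in \cite{T3}. Lemmas \ref{local}, \ref{parity} and \ref{lower} below are known (see \cite{AT}, \cite{ATW} and \cite{ARSY}). Proposition \ref{criterion}\,(1) is a matrix version of the shift property of universal derivations in \cite[Section 2]{W}, combined with the degree count behind the Saito--Ziegler criterion \cite{Z}. Regular eigenvectors already play a role in \cite{Sa} and \cite{Y}, and Satake \cite{Sat} recovers the flat invariants from Taylor expansions at such a vector. What we have not found in the literature is the determinant identity above and its use in place of the Hodge filtration. All the statements we need are proved below, except for the textbook facts (C1)--(C3) listed in Section two.

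The article has two further sections. Section one describes $D\Omega(\A,m)$ along each hyperplane and reduces the shift isomorphism to the non-vanishing of a Jacobian. Section two constructs the required vector fields and proves Theorem \ref{main}.

\section{Generalized logarithmic modules and Jacobian matrices}

In this section we use only that $W$ is a finite reflection group with $2|\A|=\ell h$. Put $S':=S[Q^{-1}]$. In orthonormal coordinates we identify a rational vector field $\zeta=\sum_i\zeta_i\partial_{x_i}$ with the column vector of its coefficients, that is, with a rational map from $V_\C$ to itself. Thus $\theta_E=\sum_i x_i\partial_{x_i}$ is the identity map, and $\zeta$ is $W$-invariant if and only if $\zeta(wx)=w\zeta(x)$ for all $w\in W$. The connection is given by
$$
\nabla_\theta\zeta:=\sum_{i=1}^\ell\theta(\zeta_i)\partial_{x_i}=J(\zeta)\,\theta,
\qquad J(\zeta):=(\partial_{x_j}\zeta_i)_{i,j}.
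$$
An orthonormal change of coordinates conjugates both $J(\zeta)$ and its transpose $J(\zeta)^\top$ by the same orthogonal matrix, so we may change such coordinates freely.

When working along a hyperplane $H\in\A$, we always take orthonormal coordinates with $x_1=\alpha_H$ and write
$$
t:=x_1,\qquad \OO:=S_{(t)},\qquad T:=\diag(t,1,\ldots,1).
$$
The ring $\OO$ consists of the rational functions with no pole along $H$, and is stable under each $\partial_{x_j}$. An element of $S'$ which lies in $\OO$ for every $H$ is a polynomial.

\begin{lemma}\label{local}
For any $m:\A\to\Z$,
$$
D\Omega(\A,m)=\{\theta\in(S')^\ell\mid\theta\in T^{m(H)}\OO^\ell\ \mbox{along each }H\in\A\}.
$$
\end{lemma}

\begin{proof}
Along $H$ we have $d\alpha_H\wedge(I^*)^{-1}(\theta)=\sum_{i\ge2}\theta_i\,dx_1\wedge dx_i$. So $\theta\in D\Omega(\A,m)$ means that $Q_-\theta$ is polynomial, that $Q_-\theta_1\in t^{m^+(H)}S$ along each $H$, and that $\theta_2,\ldots,\theta_\ell\in\OO$ along each $H$. Since $Q_-$ is $t^{m^-(H)}$ times a unit of $\OO$, these conditions put $\theta$ in the right-hand side. Conversely, if $\theta$ lies in the right-hand side, then $Q_-\theta\in T^{m^+(H)}\OO^\ell$ along each $H$. Hence $Q_-\theta$ is polynomial, and all three conditions hold.
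\end{proof}

Call a rational function \textit{even} or \textit{odd} according to its behavior under the reflection $t\mapsto-t$. This reflection acts trivially on $\OO/t\OO$. Hence a non-zero even (resp.\ odd) function has even (resp.\ odd) order along $H$.

\begin{lemma}\label{parity}
Let $k\in\Z$ and $\zeta\in D\Omega(\A,2k)^W$. Along each $H$, the coefficients $\zeta_2,\ldots,\zeta_\ell$ are even elements of $\OO$, and $\zeta_1\in t^{2k+1}\OO$. In particular, $D\Omega(\A,2k)^W=D\Omega(\A,2k+1)^W$.
\end{lemma}

\begin{proof}
Invariance under the reflection in $H$ says that $\zeta_1$ is odd and the other coefficients are even. Now apply Lemma \ref{local}.
\end{proof}

For $k\in\Z$, let $U_k$ denote the space of vector fields of degree $kh+1$ in $D\Omega(\A,2k)^W$.

\begin{prop}\label{criterion}
Let $\zeta\in U_k$ and assume that $\det J(\zeta)\ne0$. Then $J(\zeta)\in\GL_\ell(S')$, and the following hold.
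\begin{itemize}
\item[(1)] For every $m:\A\to\{+1,0,-1\}$, the map $\theta\mapsto\nabla_\theta\zeta$ is an isomorphism of graded $S$-modules $D\Omega(\A,m)(-kh)\to D\Omega(\A,2k+m)$.
\item[(2)] The vector field $\zeta^\vee:=(J(\zeta)^\top)^{-1}\theta_E$ belongs to $U_{-k}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $J:=J(\zeta)$; its entries lie in $S'$ and have degree $kh$. Work along $H$ and let $i,j\ge2$. By Lemma \ref{parity} we have $\partial_{x_1}\zeta_1\in t^{2k}\OO$, $\partial_{x_j}\zeta_1\in t^{2k+1}\OO$ and $\partial_{x_j}\zeta_i\in\OO$. Moreover $\partial_{x_1}\zeta_i$ is an odd element of $\OO$, so it lies in $t\OO$. Therefore
\begin{equation}\label{block}
J=T^{2k}A,\qquad A=\begin{pmatrix}A_{11}&tA_{12}\\ tA_{21}&A_{22}\end{pmatrix},
\end{equation}
where the diagonal blocks have sizes $1$ and $\ell-1$, and all $A_{pq}$ have entries in $\OO$. It follows that $Q^{-2k}\det J\in S'$ has no pole along any $H$. It is thus a non-zero polynomial of degree $\ell kh-2k|\A|=0$. Hence $\det J\in\C^\times Q^{2k}$, so $J\in\GL_\ell(S')$, and $A\in\GL_\ell(\OO)$ along each $H$.

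(1) Put $e:=m(H)$. Because $|e|\le1$, the matrix
$$
T^{-e}AT^{e}=\begin{pmatrix}A_{11}&t^{1-e}A_{12}\\ t^{1+e}A_{21}&A_{22}\end{pmatrix}
$$
has entries in $\OO$. Its determinant is the unit $\det A$, so
$$
J\,T^e\OO^\ell=T^{2k+e}(T^{-e}AT^e)\OO^\ell=T^{2k+e}\OO^\ell.
$$
Also $J(S')^\ell=(S')^\ell$. By Lemma \ref{local}, the invertible matrix $J$ maps $D\Omega(\A,m)$ onto $D\Omega(\A,2k+m)$. It raises degrees by $kh$.

(2) The field $\zeta^\vee$ lies in $(S')^\ell$ and has degree $-kh+1$. By (\ref{block}), along each $H$ it equals $T^{-2k}(A^\top)^{-1}\theta_E\in T^{-2k}\OO^\ell$. Finally, $J(wx)=wJ(x)w^{-1}$ for $w\in W$. Since $w$ is orthogonal, $(J^\top)^{-1}$ satisfies the same relation, and so $\zeta^\vee$ is $W$-invariant.
\end{proof}

\section{Application to Coxeter multiarrangements}

We now construct a vector field satisfying the assumption of Proposition \ref{criterion} for each $k$. We use the following classical facts on a finite irreducible reflection group; see \cite[Chapter V]{B}, in particular \S\S5 and 6.

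\begin{itemize}
\item[(C1)] The representation $V_\C$ is irreducible, and $2|\A|=\ell h$.
\item[(C2)] $S^W=\C[P_1,\ldots,P_\ell]$ with homogeneous $P_j$ of degrees $d_j\ge2$, where $d_\ell=h$ and $d_j<h$ for $j<\ell$. The matrix $J(P):=(\partial_{x_j}P_i)_{i,j}$ has determinant in $\C^\times Q$.
\item[(C3)] A Coxeter element $c\in W$ fixes no non-zero vector, and it has an eigenvector $v\in V_\C$ with eigenvalue $\xi:=e^{2\pi\sqrt{-1}/h}$ such that $Q(v)\ne0$.
\end{itemize}

The columns of $J(P)^{-1}$ are the rational vector fields $\partial_{P_j}$ characterized by $\partial_{P_j}(P_i)=\delta_{ij}$. A rational vector field is determined by its values on $P_1,\ldots,P_\ell$. Hence the $\partial_{P_j}$ are $W$-invariant and commute with each other, and $\partial_{P_j}$ lowers degrees by $d_j$. By Cramer's rule, $Q\partial_{P_j}$ is polynomial. The \textit{primitive derivation} is $D:=\partial_{P_\ell}$. The precise form of the shift isomorphism is as follows.

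\begin{theorem}\label{Coxeter}
For $k\le0$ put $E_k:=\nabla_D^{-k}\theta_E$. For $k>0$ there is a unique $W$-invariant $E_k\in(S')^\ell$ with $\nabla_D^kE_k=\theta_E$; it is polynomial, and is also denoted by $\nabla_D^{-k}\theta_E$. For all $k\in\Z$ and $m:\A\to\{+1,0,-1\}$, the map
$$
\Phi_k:D\Omega(\A,m)(-kh)\to D\Omega(\A,2k+m),\qquad\theta\mapsto\nabla_\theta E_k,
$$
is an isomorphism of graded $S$-modules.
\end{theorem}

Theorem \ref{main} follows by taking $\Phi_k$ for the multiplicity $m$, and $\Phi_k\circ I^*$ for the multiplicity $-m$, because $2k\pm m>0$ when $k>0$. The proof of Theorem \ref{Coxeter} needs two lemmas.

\begin{lemma}\label{lower}
For $k\in\Z$, the operator $\nabla_D$ maps $D\Omega(\A,2k)^W$ into $D\Omega(\A,2k-2)^W$. In particular, $\nabla_DU_k\subset U_{k-1}$.
\end{lemma}

\begin{proof}
Let $\zeta\in D\Omega(\A,2k)^W$. Then $\nabla_D\zeta$ is $W$-invariant and lies in $(S')^\ell$. Along $H$ the coefficients of $D$ lie in $t^{-1}\OO$, so $D\zeta_1\in t^{2k-2}\OO$. For $i\ge2$, the function $D\zeta_i$ is an even element of $t^{-1}\OO$, and hence lies in $\OO$. Now apply Lemma \ref{local}.
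\end{proof}

Let $v$ be as in (C3). From $P_j(v)=P_j(cv)=\xi^{d_j}P_j(v)$ we get $P_j(v)=0$ for $j<\ell$. Each $\partial_{P_j}$ is regular at $v$, so evaluating $\theta_E=\sum_jd_jP_j\partial_{P_j}$ at $v$ gives $v=hP_\ell(v)D(v)$. In particular $P_\ell(v)\neq0$, and we rescale $v$ so that $hP_\ell(v)=1$. Then $D(v)=\theta_E(v)$, and Euler's identity yields
\begin{equation}\label{Euler}
(Df)(v)=d\cdot f(v)\qquad\mbox{for every }f\in S'\mbox{ of degree }d.
\end{equation}

\begin{lemma}\label{key}
If $\zeta\in(S')^\ell$ has degree $d$, then
$$
\det J(\nabla_D\zeta)(v)=(d-d_1)\cdots(d-d_\ell)\,\det J(\zeta)(v).
$$
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $J(\zeta)J(P)^{-1}$ is $\partial_{P_j}\zeta_i$, which has degree $d-d_j$. By (\ref{Euler}),
$$
(\partial_{P_j}D\zeta_i)(v)=(D\partial_{P_j}\zeta_i)(v)=(d-d_j)\,(\partial_{P_j}\zeta_i)(v).
$$
So replacing $\zeta$ by $\nabla_D\zeta$ multiplies the $j$th column of this matrix, evaluated at $v$, by $d-d_j$. Take determinants.
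\end{proof}

\begin{proof}[Proof of Theorem \ref{Coxeter}]
Steps 1 and 2 produce $E_k\in U_k$ with $\det J(E_k)\ne0$, so that $\Phi_k$ is an isomorphism by Proposition \ref{criterion}\,(1). Step 3 proves the uniqueness, which is not needed for Theorem \ref{main}.

\medskip\noindent
\textbf{Step 1}. The case $k\le0$. We have $E_0=\theta_E\in U_0$ and $\det J(E_0)=1$. Suppose that $E_k\in U_k$ and $\det J(E_k)(v)\ne0$. Then $E_{k-1}=\nabla_DE_k\in U_{k-1}$ by Lemma \ref{lower}. Since $2\le d_j\le h$, no $d_j$ equals $kh+1$. Hence $\det J(E_{k-1})(v)\ne0$ by Lemma \ref{key}.

\medskip\noindent
\textbf{Step 2}. The case $k>0$. By Step 1 and Proposition \ref{criterion}\,(2), the field $\eta:=(E_{-k})^\vee$ lies in $U_k$, and
$$
\eta(v)=(J(E_{-k})(v)^\top)^{-1}v\ne0.
$$
By Lemma \ref{lower}, $\nabla_D^k\eta\in U_0$. The elements of $U_0$ are the linear endomorphisms of $V_\C$ commuting with $W$, so Schur's lemma gives $\nabla_D^k\eta=a\theta_E$ with $a\in\C$. Applying (\ref{Euler}) $k$ times to the coefficients, we obtain
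$$
av=(\nabla_D^k\eta)(v)=(h+1)(2h+1)\cdots(kh+1)\,\eta(v)\ne0.
$$
Thus $E_k:=\eta/a$ lies in $U_k\subset\Der_\C(S)$ and satisfies $\nabla_D^kE_k=\theta_E$. By Lemma \ref{key}, the number $\det J(\theta_E)(v)=1$ is a multiple of $\det J(E_k)(v)$, which is therefore non-zero.

\medskip\noindent
\textbf{Step 3}. Uniqueness. Let $K$ be the kernel of $\nabla_D$ on the $W$-invariant part of $(S')^\ell$. It is a graded vector space, and we show that it is zero. Let $\zeta\in K$ have degree $d$. If $d\ne0$, then $\zeta(v)=0$ by (\ref{Euler}). If $d=0$, then $c\,\zeta(v)=\zeta(\xi v)=\zeta(v)$, and $\zeta(v)=0$ by (C3). So every element of $K$ vanishes at $v$. Now $K$ is stable under each $\nabla_{\partial_{P_j}}$, and $P_1,\ldots,P_\ell$ are local analytic coordinates near $v$ because $Q(v)\ne0$. Hence every element of $K$ has zero Taylor series at $v$, and $K=0$.
\end{proof}

\begin{example}
For the type $B_2$, take $P_1=(x^2+y^2)/2$ and $P_2=(x^4+y^4)/4$, and put $q:=xy(x^2-y^2)$. Then $E_{-1}=D=(y\partial_x-x\partial_y)/q$. We may take $v=\lambda(1,\sqrt{-1})$ with $2\lambda^4=1$, so that $q(v)=\sqrt{-1}$ and $D(v)=v$. A direct computation gives $\det J(E_{-1})=-3/q^2$. Its value at $v$ is $3=(1-2)(1-4)$, in agreement with Lemma \ref{key}. In Step 2 with $k=1$ we find
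$$
\eta=-\frac13\bigl((x^5-5x^3y^2)\partial_x+(y^5-5x^2y^3)\partial_y\bigr),\qquad\nabla_D\eta=-5\theta_E.
$$
So $E_1=-\eta/5$, which is the field given in \cite[Section 2]{A} up to the sign chosen for $D$.
\end{example}

The bijectivity of $\nabla_D$, from which the earlier proofs obtain $E_k$, now comes out as a consequence.

\begin{cor}[\cite{Sa}, \cite{T2}, \cite{AT}]
For every $k\in\Z$, the map
$$
\nabla_D:D\Omega(\A,2k+1)^W\to D\Omega(\A,2k-1)^W
$$
is bijective.
\end{cor}

\begin{proof}
The map is well defined by Lemmas \ref{parity} and \ref{lower}, lowers degrees by $h$, and is injective by Step 3. The isomorphisms $\Phi_k$ and $\Phi_{k-1}$ for $m\equiv1$ commute with $W$. Hence the part of degree $d+kh$ of the source and the part of degree $d+(k-1)h$ of the target are both isomorphic to the finite-dimensional space $D(\A,1)^W_d$.
\end{proof}

\begin{rem}
We have assumed that $W$ is irreducible, as is implicit in the inequalities on the degrees used in \cite[Section 2]{A}. Theorem \ref{main} also holds for a product of irreducible groups with a common Coxeter number $h$. Indeed, $2|\A|=\ell h$ remains true, and the sum of the fields $E_k$ of the factors lies in $U_k$. Its Jacobian matrix is block diagonal with invertible blocks, so Proposition \ref{criterion} applies.
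\end{rem}

\begin{thebibliography}{99}

\bibitem{A} T. Abe, A generalized logarithmic module and duality of Coxeter multiarrangements. arXiv:0807.2552.

\bibitem{AMRW} T. Abe, S. Maehara, G. R\"ohrle and S. Wiesner, On universal derivations for multiarrangements. arXiv:2511.05086.

\bibitem{ARSY} T. Abe, G. R\"ohrle, C. Stump and M. Yoshinaga, A Hodge filtration of logarithmic vector fields for well-generated complex reflection groups. \textit{J. Comb. Algebra} \textbf{8} (2024), 251--278.

\bibitem{AT} T. Abe and H. Terao, A primitive derivation and logarithmic differential forms of Coxeter arrangements. \textit{Math. Z.} \textbf{264} (2010), 813--828.

\bibitem{ATW} T. Abe, H. Terao and A. Wakamiko, Equivariant multiplicities of Coxeter arrangements and invariant bases. arXiv:1011.0329.

\bibitem{AY} T. Abe and M. Yoshinaga, Coxeter multiarrangements with quasi-constant multiplicities. arXiv:0708.3228.

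\bibitem{B} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}. Hermann, Paris, 1968.

\bibitem{HMRS} T. Hoge, T. Mano, G. R\"ohrle and C. Stump, Freeness of multi-reflection arrangements via primitive vector fields. arXiv:1703.08980.

\bibitem{Sa} K. Saito, On a linear structure of the quotient variety by a finite reflexion group. \textit{Publ. Res. Inst. Math. Sci.} \textbf{29} (1993), 535--579.

\bibitem{Sat} I. Satake, Good basic invariants and Frobenius structures. arXiv:2004.01871.

\bibitem{ST} L. Solomon and H. Terao, The double Coxeter arrangement. \textit{Comment. Math. Helv.} \textbf{73} (1998), 237--258.

\bibitem{T1} H. Terao, Multiderivations of Coxeter arrangements. \textit{Invent. Math.} \textbf{148} (2002), 659--674.

\bibitem{T2} H. Terao, The Hodge filtration and the contact-order filtration of derivations of Coxeter arrangements. arXiv:math/0205058.

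\bibitem{T3} H. Terao, Bases of the contact-order filtration of derivations of Coxeter arrangements. \textit{Proc. Amer. Math. Soc.} \textbf{133} (2005), 2029--2034; erratum, \textbf{136} (2008), 2639.

\bibitem{W} A. Wakamiko, Bases for the derivation modules of two-dimensional multi-Coxeter arrangements and universal derivations. arXiv:1010.5266.

\bibitem{Y} M. Yoshinaga, The primitive derivation and freeness of multi-Coxeter arrangements. arXiv:math/0206216.

\bibitem{Z} G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. In \textit{Singularities (Iowa City, IA, 1986)}, Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989, 345--359.

\end{thebibliography}

\end{document}
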